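\documentclass[12pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgrad}{\operatorname{sgrad}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\parskip=6pt

\title{\bf On convex functions invariant under Hamiltonian diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,\omega)$ be a closed connected symplectic manifold. By a theorem of Lempert, a continuous convex function on $C^\infty(X)$ that is preserved by Hamiltonian diffeomorphisms is continuous in the sup norm, and takes equal values on equidistributed functions. We give a short, self-contained proof. Its main tool is the element of least norm of a closed convex set in $L^2$. The approximation lemma of Katok, on which the earlier proofs of rearrangement invariance rest, is not assumed: it comes out of the argument in a few lines.
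\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n\ge 2$, and $\mu$ the probability measure proportional to $\omega^n$. The group $\Ham(\omega)$ of Hamiltonian diffeomorphisms preserves $\mu$, and acts by composition on the Fr\'echet space $C^\infty(X)$ of real valued smooth functions. We call $p\colon C^\infty(X)\to\bR$ \emph{invariant} if $p(\xi\circ g)=p(\xi)$ for all $\xi\in C^\infty(X)$ and $g\in\Ham(\omega)$. Two Borel functions $\xi,\eta$ on $X$ are \emph{equidistributed}, or \emph{strict rearrangements} of one another, if the measures $\xi_*\mu$ and $\eta_*\mu$ coincide.

Invariant norms attracted attention because they induce bi-invariant pseudometrics on $\Ham(\omega)$, the sup norm $\|\ \|_\infty$ leading to Hofer's geometry. Results of Ostrover--Wagner, Han, and Buhovsky--Ostrover combine to the following.

\begin{thm}[\cite{BO,Ha,OW}]
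Every continuous invariant seminorm on $C^\infty(X)$ is dominated by a multiple of $\|\ \|_\infty$, and takes equal values on equidistributed functions.
\end{thm}

Lempert found a much simpler proof, which yields a more general statement.

\begin{thm}[{\cite[Theorem 1.2]{L}}]
Let $p\colon C^\infty(X)\to\bR$ be convex, invariant, and continuous in the Fr\'echet topology. Then

(i) $p$ is continuous with respect to $\|\ \|_\infty$;

(ii) $p(\xi)=p(\eta)$ for any two equidistributed $\xi,\eta\in C^\infty(X)$.
\end{thm}

The purpose of this note is to simplify the proof of Theorem 1.2 in turn. In \cite{L} the Hahn--Banach theorem represents $p$ as a supremum of affine functions given by distributions, and these are smoothed by an induction over Darboux charts. Next, Katok's Basic Lemma \cite[Section 3]{K} is quoted. It says that finitely many disjoint compact sets can be carried by a Hamiltonian diffeomorphism to any other disjoint compact sets of the same measures, with an error of arbitrarily small measure. Results of this kind are usually proved by cutting sets into small cubes and constructing flows that permute the cubes; see \cite[Section 2]{KPS} for a recent instance. Katok's lemma, which also underlies \cite{Ha,OW}, gives (ii). It further gives an averaging lemma \cite[Lemma 4.5]{L}: replacing a function on some set by its mean over that set does not lead out of the closed convex hull of its orbit. From this Lempert derives $L^1$ bounds for the smoothed distributions, then (i) for positively homogeneous $p$, and finally (i) in general through Minkowski functionals.

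Our main observation is that the implication between the two lemmas is better run backwards. The averaging lemma has a direct proof: for a connected open set the averaged function is the element of least norm in a convex hull, and every Borel set is close in measure to a connected open set. Katok's lemma then follows by averaging once, over the set where two functions disagree. Thus no sets have to be transported by hand. The rest of the proof shrinks as well, because we work with functions rather than with linear forms. One smoothing operator replaces duality and the induction over charts, and (i) is obtained for all convex $p$ at once by comparison with a single smooth function. Apart from Darboux's theorem, only textbook analysis is used.

Several ingredients have earlier sources. Smoothing by averages over Hamiltonian flows is Lempert's idea \cite[Section 2]{L}; we implement it globally, by the standard device of a submersive family of diffeomorphisms. The statements of Lemmas 3.2 and 3.3 below are variants of \cite[Lemmas 3.2 and 4.5]{L}, and our contribution lies in their proofs. The least norm argument is that of the mean ergodic theorem of Alaoglu and Birkhoff \cite{AB}, and the proof of Lemma 3.2 is akin to the exhaustion arguments of ergodic theory. That monotonicity under averaging forces rearrangement invariance was shown, for convex risk measures, by Cherny and Grigoriev \cite{CG}. Finally, Lemma 4.2 is a soft version of a theorem of Buhovsky and Stoki\'c \cite[Theorem 1]{BS}, who for smooth functions obtain finite sums in place of limits. Their theorem implies (i) even without continuity of $p$, but its proof is far longer. None of the results of these papers is used below.

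\section{Reduction to convex hulls of orbits}

Throughout, $p$ is as in Theorem 1.2. Integrals are taken with respect to $\mu$, and over $X$, unless indicated otherwise. The group $\Ham(\omega)$ acts by linear isometries on the Hilbert space $L^2(X,\bR^N)$. For $\eta$ in this space, let $\conv(\eta)$ be the $L^2$ closure of the convex hull of the orbit $\{\eta\circ g: g\in\Ham(\omega)\}$. As this set is closed, convex, and invariant,
\begin{equation}\label{trans}
\zeta\in\conv(\eta)\quad\text{implies}\quad\conv(\zeta)\subset\conv(\eta).
\end{equation}
Functions are real valued unless a target $\bR^N$ is specified. The following lemma reduces both parts of the theorem to questions about these hulls.

\begin{lem}
If $\xi,\eta\in C^\infty(X)$ and $\xi\in\conv(\eta)$, then $p(\xi)\le p(\eta)$.
\end{lem}

\begin{proof}
Choose $h_1,\dots,h_m\in C^\infty(X)$ whose differentials span every cotangent space, for example the components of an embedding in $\bR^m$. Their Hamiltonian vector fields $\sgrad h_i$ span every tangent space. For $t\in\bR^m$ let $g_t$ be the time one map of $\sum t_i\sgrad h_i$. At $t=0$ we have $\partial g_t/\partial t_i=\sgrad h_i$. Hence, $X$ being compact, there is an open ball $B\subset\bR^m$ about $0$ such that
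\[
\Phi\colon B\times X\to X\times X,\qquad \Phi(t,x)=(x,g_t(x)),
\]
is a submersion. Take a nonnegative $\chi\in C_c^\infty(B)$ with Lebesgue integral $1$, and put
\[
R\zeta=\int_B\chi(t)\,\zeta\circ g_t\,dt,\qquad \zeta\in C^\infty(X).
\]
The map $t\mapsto\zeta\circ g_t$ is continuous into $C^\infty(X)$. Therefore $R\zeta\to\zeta$ in $C^\infty(X)$ as $\supp\chi$ shrinks to $0$. For the same reason $R\zeta$ is a limit in $C^\infty(X)$ of convex combinations of the $\zeta\circ g_t$, so that $p(R\zeta)\le p(\zeta)$.

A submersion pushes a compactly supported smooth density forward to a smooth density, since locally it is a projection, and one integrates along the fibers. So $\Phi$ pushes $\chi(t)\,dt\,d\mu(x)$ to $k(x,y)\,d\mu(x)\,d\mu(y)$ with some $k\in C^\infty(X\times X)$. Testing against products $\varphi(x)\zeta(y)$ we find
\begin{equation}\label{kernel}
R\zeta(x)=\int k(x,y)\zeta(y)\,d\mu(y).
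\end{equation}

Now let $\xi_j\to\xi$ in $L^2$, where each $\xi_j$ is a convex combination of elements of the orbit of $\eta$. Then $p(R\xi_j)\le p(\xi_j)\le p(\eta)$. By \eqref{kernel}, $R\xi_j\to R\xi$ in $C^\infty(X)$, whence $p(R\xi)\le p(\eta)$. It remains to let $\supp\chi$ shrink to $0$.
\end{proof}

\section{Proof of the second part of Theorem 1.2}

We begin with rearrangement invariance:

\begin{thm}
If $\xi,\eta\in C^\infty(X)$ are equidistributed, then $p(\xi)=p(\eta)$.
\end{thm}

This will follow from Katok's lemma, in the form below.

\begin{lem}
If bounded Borel functions $\xi,\eta$ are equidistributed, then $\xi$ is in the $L^2$ closure of the orbit of $\eta$. In particular, $\xi\in\conv(\eta)$.
\end{lem}

We prove the averaging lemma first. Given $\eta\in L^2(X,\bR^N)$ and a Borel set $E\subset X$ of positive measure, let
\[
\eta_E=\begin{cases}\mu(E)^{-1}\int_E\eta&\text{on }E,\\ \eta&\text{on }X\setminus E.\end{cases}
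\]

\begin{lem}
For all such $\eta$ and $E$ we have $\eta_E\in\conv(\eta)$.
\end{lem}

\begin{proof}
Suppose first that $E$ is open and connected. Let $G\subset\Ham(\omega)$ be the group generated by the flows of Hamiltonians with compact support in $E$, and let $K\subset\conv(\eta)$ be the closed convex hull of the $G$ orbit of $\eta$. All elements of $K$ agree with $\eta$ off $E$, and have the same integral over $E$ as $\eta$. As a closed convex subset of a Hilbert space, $K$ has a unique element $\zeta$ of least norm. The group $G$ preserves both $K$ and the norm, so it fixes $\zeta$.

Let $V$ be a ball that is relatively compact in a Darboux chart contained in $E$. Cutting off linear Hamiltonians outside a neighborhood of $\overline V$, we see that every small translation agrees on $V$ with an element of $G$. Hence the weak derivatives of $\zeta$ vanish on $V$, and $\zeta$ is a.e.\ constant there. Since $E$ is connected, $\zeta$ is a.e.\ constant on $E$. Thus $\eta_E=\zeta\in\conv(\eta)$.

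To treat a general $E$, join one point of $X$ by smooth paths to each point of a countable dense set. The union $S$ of these paths has measure zero, because $\dim X\ge2$. It is connected and dense, so every subset of $X$ that contains it is connected. By outer regularity of $\mu$ there are open sets $U_j\supset E\cup S$ with $\mu(U_j\setminus E)\to0$. They are connected, so $\eta_{U_j}\in\conv(\eta)$; and $\eta_{U_j}\to\eta_E$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Lemma 3.2]
The functions $\lfloor k\xi\rfloor/k$ and $\lfloor k\eta\rfloor/k$ are equidistributed, and tend uniformly to $\xi$ and $\eta$ as $k\to\infty$. So we may assume that $\xi,\eta$ take values in a finite set, with $N$ elements, say. It then suffices to show that
\[
d=\inf\big\{\mu\{\xi\ne\eta\circ g\}: g\in\Ham(\omega)\big\}
\]
is zero. Renaming the values does not affect $d$, and we let them be the standard basis vectors of $\bR^N$. The continuous affine function
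\[
\ell(\zeta)=\int(1-\xi\cdot\zeta),\qquad\zeta\in L^2(X,\bR^N),
\]
then equals $\mu\{\xi\neq\zeta\}$ on the orbit of $\eta$. Consequently $\ell\ge d$ on all of $\conv(\eta)$.

Suppose $d>0$. Take any $\zeta=\eta\circ g$ in the orbit, and let $E=\{\xi\ne\zeta\}$. The functions $\xi$ and $\zeta$ have the same integral and agree off $E$, so they have the same mean $a\in\bR^N$ over $E$. The coordinates of $a$ add up to $1$, whence $|a|^2\ge1/N$. By Lemma 3.3, $\zeta_E\in\conv(\zeta)=\conv(\eta)$, and therefore
\[
d\le \ell(\zeta_E)=\int_E(1-\xi\cdot a)=(1-|a|^2)\,\mu(E)\le\Big(1-\frac1N\Big)\mu\{\xi\ne\eta\circ g\}.
\]
The infimum over $g$ gives $d\le(1-1/N)d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 3.1]
Lemmas 3.2 and 2.1 give $p(\xi)\le p(\eta)$, and $\xi,\eta$ can be interchanged.
\end{proof}

\section{Proof of the first part of Theorem 1.2}

What is left to prove is this:

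\begin{thm}
The function $p$ is continuous with respect to $\|\ \|_\infty$.
\end{thm}

The reason is that one hull is large enough to contain a whole ball of functions of mean zero.

\begin{lem}
There is a $u\in C^\infty(X)$ such that $\conv(u)$ contains every Borel function $\xi$ with $|\xi|\le1$ and $\int\xi=0$.
\end{lem}

\begin{proof}
Since $\mu$ has no atoms, any Borel set can be split in two parts whose measures are in a prescribed ratio. In particular, there is a Borel function $\sigma\colon X\to\{1,-1\}$ with $\int\sigma=0$. Choose a smooth $u$ that is not orthogonal to $\sigma$. After adding a constant and scaling, $\int u=0$ and $\int u\sigma=1$. The mean of $u$ over $\{\sigma=\pm1\}$ is then $\pm1$, so $\sigma\in\conv(u)$ by Lemma 3.3 and \eqref{trans}.

A function $\xi$ as in the lemma changes by at most $1/k$ if we replace it by its mean on each set $\{j/k\le\xi<(j+1)/k\}$ of positive measure. As $\conv(u)$ is closed, we may thus assume that $\xi$ takes finitely many values $a_i\in[-1,1]$, on sets $E_i$ of positive measure. Let $\tau=1$ on a part of $E_i$ of measure $(1+a_i)\mu(E_i)/2$, and $\tau=-1$ on the rest of $E_i$. The mean of $\tau$ over $E_i$ is $a_i$, so repeated use of Lemma 3.3 gives $\xi\in\conv(\tau)$. Moreover $\int\tau=\int\xi=0$, so $\tau$ and $\sigma$ are equidistributed, and $\tau\in\conv(\sigma)$ by Lemma 3.2. Hence, by \eqref{trans},
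\[
\xi\in\conv(\tau)\subset\conv(\sigma)\subset\conv(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
Let $r>0$, and let $\xi\in C^\infty(X)$ satisfy $\|\xi\|_\infty\le r$. With $c=\int\xi\in[-r,r]$, Lemma 4.2 gives $(\xi-c)/(2r)\in\conv(u)$, that is, $\xi\in\conv(2ru+c)$. By Lemma 2.1 and convexity,
\[
p(\xi)\le p(2ru+c)\le\max\{p(2ru+r),\,p(2ru-r)\}.
\]
Thus $p$ is bounded above on every sup norm ball.

Continuity follows in the usual way. Fix $\xi\in C^\infty(X)$, and let $M$ be an upper bound for $p-p(\xi)$ on the closed sup norm ball of radius $1$ about $\xi$. If $\zeta\in C^\infty(X)$ and $\|\zeta\|_\infty\le1$, convexity along the line through $\xi\pm\zeta$ gives
\[
-M\|\zeta\|_\infty\le p(\xi)-p(\xi-\zeta)\le p(\xi+\zeta)-p(\xi)\le M\|\zeta\|_\infty.
\]
This proves Theorem 4.1, and with it Theorem 1.2.
\end{proof}

\end{document}
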